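\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\Occ}{\operatorname{Occ}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\bP}{\bar{P}}
\newcommand{\bT}{\bar{T}}

\title{A Short Proof for Dynamic $k$-Mismatch with Fast Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the dynamic $k$-mismatch problem, a pattern of length $m$ and a text of length $n\le 2m$ undergo letter substitutions, and a query asks for the Hamming distance at a given alignment, provided that it is at most $k$.
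Clifford, Gawrychowski, Kociumaka, Martin, and Uzna\'nski (CPM 2022) showed that $\Oh(\log\log n)$ query time is possible with $\Oh(k\log^2 n)$ worst-case update time.
Their proof rests on the structure theory of $k$-mismatch occurrences due to Charalampopoulos, Kociumaka, and Wellnitz (FOCS 2020), and on the static algorithm derived from that theory.

We give a short proof that needs neither.
It accesses the strings through exact matching primitives only, and its main tool is a counting argument about the positions at which a string differs from a shifted copy of itself.
With the current implementation of the primitives, the update time is $\Oh(k\log n)$.
\end{abstract}

\section{Introduction}

Many tasks on strings that are well understood for a fixed input become much harder when the input may change.
Approximate pattern matching is one of them.
The static $k$-mismatch problem asks for all alignments of a pattern $P$ of length $m$ with a text $T$ of length $n$ that have at most $k$ mismatches.
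It has a long history, which includes the algorithms of Landau and Vishkin~\cite{LV86}, Amir et al.~\cite{ALP04}, and Clifford et al.~\cite{CFPSS16}.
Bringmann et al.~\cite{BKW19} discovered that a pattern with many such alignments must be almost periodic.
Charalampopoulos et al.~\cite{CKW20} made this tight: for $n=\Oh(m)$, either there are $\Oh(k)$ such alignments, or $P$ is within distance $\Oh(k)$ of a string with period $\Oh(m/k)$.
They also gave an algorithm that finds all these alignments with $\Oh(k^2)$ primitive string operations.

In the dynamic setting, letters of $P$ and $T$ are substituted one at a time, and a query concerns a single alignment.
The version without a threshold was studied in~\cite{CGLS18}, and the $k$-mismatch version was introduced by Clifford, Gawrychowski, Kociumaka, Martin, and Uzna\'nski~\cite{CGKMU22}.
Fast updates with $\Oh(k\log n)$-time queries follow directly from dynamic strings~\cite{GKKLS18}.
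The main data structure of~\cite{CGKMU22} (Theorem~3.9 in the arXiv version) reaches the opposite extreme: it is Las Vegas randomized, answers queries in $\Oh(\log\log n)$ time, and performs each update in $\Oh(k\log^2 n)$ time with high probability.
This theorem is our subject.\footnote{The same paper gives a trade-off for large $k$ and conditional lower bounds, which we do not revisit. Its lower bound for $n\le 2m$ assumes the 3SUM conjecture, which has since been refuted~\cite{AV26}.}

Most of the length of the known proof lies in what it imports from~\cite{CKW20}: the structure theorems, the static algorithm, and several lemmas from inside their proofs.
There, the pattern is shown to contain many aperiodic blocks, or to contain long \emph{repetitive regions}, or to be almost periodic, and each outcome has its own algorithm.
The repetitive regions are the laborious case.
Each region is located in the text by running the almost periodic algorithm on many windows with a rescaled threshold, and the results are combined by weighted marking.
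Later work on wildcards~\cite{BCS24}, quantum algorithms~\cite{JN23}, and edit distance~\cite{Koc26} keeps this three-way analysis, and we are not aware of a simpler one.

We prove the theorem directly from exact matching primitives, using two observations.
Call a position $y$ an \emph{$s$-fault} of a string if the letters at $y$ and $y-s$ differ.
First, a mismatch creates or destroys at most two $s$-faults, whatever $s$ is.
Consequently, a fault in a stretch of the pattern with the right density of faults restricts the alignment just as an aperiodic block does, and both can take part in one unweighted vote (Lemma~\ref{lem:faults}).
No region has to be located, and no primitive period has to be found.
Second, the number of $s$-faults is subadditive in $s$.
If it starts small and $s$ runs through the multiples of its initial value, then it either passes through the range in which the vote works, or stays small, in which case the pattern is almost periodic (Lemma~\ref{lem:grow}).

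The other ingredients come from earlier work.
Filtering alignments by votes is due to Amir et al.~\cite{ALP04}, aperiodic blocks were used by Cole and Hariharan~\cite{CH02}, and violations of periodicity were aligned with each other in~\cite{BKW19,CKW20}.
The number of $s$-faults is the quantity behind the approximate periods of~\cite{CFPSS16}.
Our left-to-right scan of the pattern, the use of a majority block, and identity~\eqref{eq:dist} are adapted from~\cite{CKW20}.
Section~\ref{sec:ds} follows the rebuilding scheme of~\cite{CGKMU22}.
We prove everything that we use from these papers.
The only black boxes are dynamic strings and van Emde Boas trees, both of which the original proof also needs.

Our update time is $\Oh(k\log n)$.
The saved logarithm comes from the faster primitives of Duyster and Kociumaka~\cite{DK25}, which would speed up the original solution too.
With the $\Oh(\log^2 n)$-time primitives used in~\cite{CGKMU22}, our proof gives exactly the bounds stated there.

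\section{Preliminaries}

We work in the word RAM model and index strings from $0$.
We write $[a\dd b]$ and $[a\dd b)$ for integer intervals, and $\HD(X,Y)$ for the number of positions at which two strings of equal length differ.
A string $X$ has \emph{period} $q\ge 1$ if $X[y]=X[y-q]$ for all $y\in[q\dd |X|)$.

\begin{definition}[Alignments]
Let $P$ and $T$ have lengths $m\le n$.
An \emph{alignment} is an integer $i\in[0\dd n-m]$, and its \emph{mismatches} are the positions $y\in[0\dd m)$ with $P[y]\ne T[i+y]$.
We denote their number by $h(i)$, and we set $\Occ_d=\{i : h(i)\le d\}$.
\end{definition}

\begin{definition}[Dynamic $k$-Mismatch Problem]
Given $P$ and $T$ with $m\le n\le 2m$ and a threshold $k\in[1\dd m]$, support two operations.
An \emph{update} replaces one letter of $P$ or of $T$.
A \emph{query} specifies an alignment $i$ and returns $h(i)$ if $h(i)\le k$, and $\infty$ otherwise.
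\end{definition}

From now on, we assume that $n\le\frac32m$.
For a longer text, we run one copy of the data structure on its prefix of length $\floor{\frac32m}$ and another on its suffix of that length.
Together, the two copies cover all alignments.

\section{Upper Bound}

After fixing the primitives, we show how to compute, for fixed strings, either a few candidate alignments or periodic approximations of both strings.
We then maintain either outcome under updates.

\subsection{String Primitives}

\begin{fact}[{\cite{GKKLS18} and \cite[Corollary 1.3]{DK25}}]\label{fct:strings}
There is a Las Vegas data structure that maintains a growing collection of strings of total length $N$.
An explicit string $X$ can be added in $\Oh(|X|+\log N)$ time, and each of the following takes $\Oh(\log N)$ time, all with high probability:
\begin{itemize}
\item adding the concatenation of two stored strings, or a prefix or a suffix of a stored string;
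\item reading a letter, or computing the length of the longest common prefix or suffix of two fragments of stored strings;
\item \emph{internal pattern matching}: given fragments $X,Y$ with $|Y|<2|X|$, reporting the exact occurrences of $X$ in $Y$ as one arithmetic progression.
\end{itemize}
\end{fact}

A \emph{step} is one of the listed operations or $\Oh(\log n)$ time of ordinary computation.
In particular, $t$ integers can be sorted in $\Oh(t)$ steps.
We will have $n\le N\le n^{\Oh(1)}$, so a step takes $\Oh(\log n)$ time with high probability.\footnote{This holds for polynomially many updates. For longer sequences, standard global rebuilding applies: every $n$ updates, start a fresh copy of the whole data structure in the background, which costs $\Oh(k)$ further steps per update.}
A substitution takes $\Oh(1)$ steps and leaves the old version of the string available.
The positions at which two fragments differ can be listed from either end at $\Oh(1)$ steps each, by repeatedly skipping the common prefix or suffix~\cite{LV86}.

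\subsection{Faults and Ballots}

In this subsection and the next, $P$ and $T$ are fixed, and $d\ge1$ is an integer.
A \emph{candidate set} is a set of $\Oh(d)$ alignments that contains $\Occ_d$.
If $m<60d$, the set of all alignments is a candidate set.
We therefore assume that $m\ge 60d$ and put
\[
\tau=\floor{m/(60d)},\qquad\text{so that}\qquad 60d\le m/\tau<120d .
\]
A \emph{ballot} is a set of $\Oh(d)$ integers.
All hidden constants are absolute, and ballots are counted with multiplicity.

\begin{lemma}\label{lem:vote}
Given between $3d$ and $120d$ ballots such that every alignment $i$ is absent from at most $2h(i)$ of them, we can compute a candidate set in $\Oh(d^2)$ steps.
\end{lemma}
\begin{proof}
Every $i\in\Occ_d$ is on at least $d$ ballots.
The ballots have $\Oh(d^2)$ entries in total, so only $\Oh(d)$ alignments are on that many ballots.
We find them by sorting the entries.
\end{proof}

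\begin{definition}[Faults]
For $s\ge1$, a position $y\in[s\dd|X|)$ is an \emph{$s$-fault} of a string $X$ if $X[y]\ne X[y-s]$.
We write $f(s)$ for the number of $s$-faults of $P$.
\end{definition}

Faults are differences between two fragments of $X$, so they can be listed from any position, in either direction, at $\Oh(1)$ steps each.
The next lemma turns each fault into a ballot.

\begin{lemma}\label{lem:faults}
Suppose that an interval $I=[a\dd b)\subseteq[s\dd m)$ contains exactly $t\ge1$ of the $s$-faults of $P$, and that $|I|\ge t\tau/4$.
In $\Oh(td)$ steps, we can compute $t$ ballots such that an alignment with $e$ mismatches in $[a-s\dd b)$ is absent from at most $2e$ of them.
\end{lemma}
\begin{proof}
For every multiple $c$ of $|I|$ in $[0\dd n)$, list the first $2t$ $s$-faults of $T$ in $[c\dd n)$ and the last $2t$ in $[0\dd c)$, or all of them if there are fewer.
Let $Z$ be the set of listed positions.
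Both $|Z|$ and the number of steps spent are $\Oh(tn/|I|)=\Oh(n/\tau)=\Oh(d)$.
For each $s$-fault $y\in I$ of $P$, output the ballot $\{z-y : z\in Z\}$.

Let $i$ be an alignment with $e$ mismatches in $[a-s\dd b)$.
We may assume that $2e<t$, as there are only $t$ ballots.
For $y\in I$, the equivalence
\[
y\text{ is an $s$-fault of }P\quad\Longleftrightarrow\quad i+y\text{ is an $s$-fault of }T
\]
holds unless $y$ or $y-s$ is a mismatch, so it has at most $2e$ exceptions.
Hence, the interval $i+I$ contains at most $t+2e<2t$ of the $s$-faults of $T$.
It also contains a multiple of $|I|$, so all these faults are in $Z$.
Thus, $i$ is on the ballot of every fault $y$ that is not an exception.
\end{proof}

\begin{corollary}\label{cor:long}
Given $s$ and an interval $I\subseteq[s\dd m)$ with $|I|\ge m/4$ that contains between $3d$ and $m/\tau$ of the $s$-faults of $P$, we can compute a candidate set in $\Oh(d^2)$ steps.
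\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:faults} to $I$, and then Lemma~\ref{lem:vote}.
\end{proof}

\subsection{Few Candidates or a Common Period}

We first try to collect enough ballots from disjoint pieces of the pattern.
This can fail only if the pattern has few faults for some short shift.

\begin{lemma}\label{lem:scan}
In $\Oh(d^2)$ steps, we can compute a candidate set or an integer $q$ with $\tau/2<q\le\tau$ and $f(q)<3d$.
\end{lemma}
\begin{proof}
We cut consecutive pieces off the left end of $P$.
Each piece yields some number $t\ge1$ of ballots in $\Oh(td)$ steps, and it satisfies two conditions:
\begin{enumerate}[label=(\roman*)]
\item its length is between $t\tau$ and $3t\tau$;
\item an alignment with $e$ mismatches in the piece is absent from at most $2e$ of its ballots.
\end{enumerate}
We stop as soon as we have at least $3d$ ballots.
By~(i), we then have at most $m/\tau<120d$ ballots, obtained in $\Oh(d^2)$ steps.
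By~(ii), Lemma~\ref{lem:vote} applies and gives a candidate set.

Suppose that we have fewer than $3d$ ballots and the next piece starts at position $x$.
By~(i), $x+2\tau\le 9d\tau<m/6$.
Let $B=P[x\dd x+2\tau)$.
For every multiple $c$ of $\tau$ in $[0\dd n)$, one internal pattern matching query reports the occurrences of $B$ in $T$ that start in $[c\dd c+\tau)$.
This takes $\Oh(d)$ steps in total.
We consider two cases.

\begin{description}[leftmargin=1.5em,itemsep=3pt,topsep=3pt]
\item[Every query reports at most one occurrence.]
Then $B$ has $\Oh(d)$ occurrences in $T$.
The piece is $B$, and its only ballot is $\{z-x : B\text{ occurs in $T$ at position }z\}$.
This ballot contains every alignment that has no mismatch in $B$.

\item[Some query reports two occurrences.]
Their distance $p<\tau$ is a period of $B$.
So is its multiple $q=p\floor{\tau/p}$, which satisfies $\tau/2<q\le\tau$.
List the $q$-faults $y_1<y_2<\cdots$ of $P$ in $[x+q\dd m)$, and stop at the first $t$ with
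\[
y_t<x+(t+2)\tau .
\]
If there is such a $t$, then $y_t\ge x+(t+1)\tau$.
For $t=1$, this holds because $B$ has period $q$, and for $t>1$, it holds because we did not stop at $y_{t-1}$.
The piece is $P[x\dd y_t]$, and it satisfies~(i).
Lemma~\ref{lem:faults}, applied to $s=q$ and the interval $[x+q\dd y_t]$ of length more than $t\tau$, gives $t$ ballots that satisfy~(ii).
\end{description}

It remains to handle the situation in which the list ends and no $t$ qualifies.
Then every listed fault satisfies $t\tau\le y_t<m$, so $I=[x+q\dd m)$ contains fewer than $m/\tau$ of the $q$-faults.
We abandon the scan and test whether $f(q)<3d$; if so, we return $q$.
Otherwise, we extend $I$ to the left as little as possible (perhaps not at all) so that it contains at least $3d$ of the $q$-faults.
It still contains at most $m/\tau$ of them, and Corollary~\ref{cor:long} gives a candidate set.
\end{proof}

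A pattern with few $q$-faults may still be far from periodic: $\mathtt{a}^{m/2}\mathtt{b}^{m/2}$ has a single $1$-fault.
However, this pattern has $s$ faults for each shift $s\le m/2$, which suggests increasing the shift until Corollary~\ref{cor:long} applies.

\begin{lemma}\label{lem:grow}
Given $q$ with $\tau/2<q\le\tau$ and $f(q)<3d$, in $\Oh(d^2)$ steps we can compute a candidate set or certify that $\HD(P,\bP)<12d$ for some string $\bP$ with period $q$.
\end{lemma}
\begin{proof}
If $y$ is an $(s+s')$-fault, then $y$ is an $s$-fault or $y-s$ is an $s'$-fault.
Therefore,
\[
f(s+s')\le f(s)+f(s').
\]
For each of the $\Oh(d)$ multiples $s=2q,3q,\ldots$ up to $\frac34m$, we test in $\Oh(d)$ steps whether $f(s)\ge3d$.
The first such $s$, if there is one, satisfies $f(s)\le f(s-q)+f(q)<6d$.
Corollary~\ref{cor:long} with $I=[s\dd m)$ then gives a candidate set.

Suppose that there is no such $s$, and let $L=\floor{m/q}$.
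For $j\in[2\dd L]$, the shift $jq$ is the sum of $\floor{j/2}q$ and $\ceil{j/2}q$, and both are at most $(m+q)/2\le\frac34m$.
Hence, $f(jq)<6d$ for all $j\in[1\dd L]$.
Say that two positions of $P$ \emph{conflict} if they are congruent modulo $q$ and hold different letters.
The number of conflicting pairs is $\sum_{j=1}^{L}f(jq)<6dL$.

Obtain $\bP$ from $P$ by filling each residue class modulo $q$ with a most frequent letter of that class.
If this changes $\delta$ letters in a class, then every position of the class conflicts with at least $\delta$ others.
Each class has at least $L$ positions, so there are at least $\frac12L\cdot\HD(P,\bP)$ conflicting pairs overall.
Thus, $\HD(P,\bP)<12d$.
\end{proof}

In the almost periodic case, the text admits a matching approximation.

\begin{proposition}\label{prp:static}
For $n\le\frac32m$ and any $d\ge1$, in $\Oh(d^2)$ steps we can compute one of the following:
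\begin{enumerate}[label=(\alph*)]
\item a candidate set;
\item strings $\bP$ and $\bT$ of lengths $m$ and $n$, an interval $W\subseteq[0\dd n)$, and an arithmetic progression $A\supseteq\Occ_d$ of alignments such that $\HD(P,\bP)<12d$, the strings $T$ and $\bT$ differ in at most $26d$ positions of $W$, and every $i\in A$ satisfies $[i\dd i+m)\subseteq W$ and $\bT[i\dd i+m)=\bP$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $m<60d$, we return all alignments.
Otherwise, Lemmas~\ref{lem:scan} and~\ref{lem:grow} either give~(a) or give $q$ with $\tau/2<q\le\tau$ such that $\HD(P,\bP)<12d$ for a string $\bP$ with period $q$.
Consider the $30d$ consecutive length-$q$ blocks of $P$ starting at position $0$, and the $30d$ consecutive length-$q$ blocks of $T$ starting at position $n-m$.
Since $30dq\le m/2$, the text blocks lie within $[n-m\dd m)$, and hence within $[i\dd i+m)$ for every alignment $i$.
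We find a most frequent block in each of the two families by comparing all pairs, which takes $\Oh(d^2)$ steps.

Fewer than $12d$ of the pattern blocks differ from $\bP[0\dd q)$, so the most frequent one determines~$\bP$.
Let $\bT$ be the length-$n$ string with period $q$ that has the chosen text block at position $n-m$.
We build both strings from their blocks in $\Oh(n/q)=\Oh(d)$ steps.

Let $i\in\Occ_d$, so that $\HD(T[i\dd i+m),\bP)<13d$.
Then more than half of the text blocks are equal to the fragment of $\bP$ aligned with them.
This fragment is the same string for all the blocks, so it is the chosen text block.
Hence, $\bT[i\dd i+m)$ and $\bP$ agree on $q$ consecutive positions.
Both have period $q$, so they are equal.
In particular, $T$ and $\bT$ differ in fewer than $13d$ positions of $[i\dd i+m)$.

Let $W=[\ell\dd r)$ be the largest interval with $0\le\ell\le m\le r\le n$ such that $T$ and $\bT$ differ in at most $13d$ positions of each of $[\ell\dd m)$ and $[m\dd r)$; we find it in $\Oh(d)$ steps.
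Since $i\le m\le i+m$, every $i\in\Occ_d$ satisfies $[i\dd i+m)\subseteq W$.
We can therefore take as $A$ the starting positions of the occurrences of $\bP$ in $\bT$ that lie within $W$.
As $|W|<2m$, one internal pattern matching query returns them.
\end{proof}

\subsection{The Data Structure}\label{sec:ds}

We first construct a data structure that only has to survive $3k$ updates.
It uses a \emph{workspace} of size $\Oh(n)$, consisting of a few zero-filled arrays and an empty van Emde Boas tree~\cite{vEB77}.
The tree supports insertions, deletions, and predecessor queries on a subset of $[0\dd n)$ in $\Oh(\log\log n)$ worst-case time.

\begin{proposition}\label{prp:short}
Given a clean workspace and strings $P,T$ stored as in Fact~\ref{fct:strings}, in $\Oh(k^2)$ steps we can build a data structure that performs up to $3k$ updates in $\Oh(k)$ steps each and answers queries in $\Oh(\log\log n)$ time.
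\end{proposition}
\begin{proof}
We apply Proposition~\ref{prp:static} with $d=4k$.
An update changes each value $h(i)$ by at most one.
Thus, for an alignment that is initially outside $\Occ_d$, the correct answer is $\infty$ throughout.
The data structure keeps its own current versions of $P$ and $T$.

In case~(a), we list up to $d+1$ mismatches of each candidate and discard the candidates with more than $d$.
The distances of the remaining $\Oh(k)$ candidates are stored in an array indexed by alignments.
An update corrects each of them by comparing the old and the new letter with the letter aligned with it, if there is one.
A query is an array lookup followed by a comparison with~$k$.

In case~(b), we keep $\bP$, $\bT$, $W$, and $A$ fixed, and we maintain sorted lists of the sets
\[
D_P=\{y : P[y]\ne\bP[y]\}\qquad\text{and}\qquad D_T=\{z\in W : T[z]\ne\bT[z]\}.
\]
Their total size is always at most $38d+3k=\Oh(k)$.
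We also maintain an array $\mu$ indexed by alignments.
Each pair $(y,z)\in D_P\times D_T$ for which $z-y$ is an alignment contributes to $\mu[z-y]$, and its contribution is $2$ if $P[y]=T[z]$ and $1$ otherwise.
For $i\in A$, we have
\begin{equation}\label{eq:dist}
h(i)=|D_P|+|D_T\cap[i\dd i+m)|-\mu[i].
\end{equation}
To see this, fix $y\in[0\dd m)$ and recall that $\bP[y]=\bT[i+y]$ and $i+y\in W$.
If neither $y\in D_P$ nor $i+y\in D_T$ holds, then $y$ is not a mismatch.
If exactly one holds, then $y$ is a mismatch, and it is counted once.
If both hold, then $y$ is counted twice, and $\mu[i]$ reduces this to the correct value.

The lists and $\mu$ are built in $\Oh(k^2)$ steps.
An update affects only the $\Oh(k)$ pairs that involve the updated position: we subtract their contributions, adjust the relevant list, and add the new contributions.
We also keep $D_T$ in the van Emde Boas tree, and we write the rank of each of its elements into an array, initially and after each update.
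Altogether, an update takes $\Oh(k)$ steps.

A query returns $\infty$ if $i\notin A$, which we check in constant time.
Otherwise, it evaluates~\eqref{eq:dist} and compares the result with $k$.
The middle term of~\eqref{eq:dist} is a difference of two ranks, found with two predecessor queries.
\end{proof}

Overlapping the lifetimes of several such structures gives worst-case bounds for all updates.

\begin{theorem}\label{thm:main}
The dynamic $k$-mismatch problem admits a Las Vegas data structure that answers each query in $\Oh(\log\log n)$ time and, with high probability, performs each update in $\Oh(k\log n)$ time and is initialized in $\Oh(n+k^2\log n)$ time.
\end{theorem}
\begin{proof}
Divide the updates into epochs $0,1,2,\ldots$ of $k$ updates each.
At the beginning of epoch $j$, we start an instance of Proposition~\ref{prp:short} for the current strings, which remain available in the collection.
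The instance lives for four epochs.
\begin{itemize}
\item In epoch $j$, it is built, at a rate of $\Oh(k)$ steps per arriving update.
\item In epoch $j+1$, it processes the $2k$ updates of epochs $j$ and $j+1$ in order, two for each arriving update.
\item In epoch $j+2$, it is up to date. It processes updates as they arrive and answers all queries.
\item In epoch $j+3$, its workspace is cleaned by undoing the changes made in its $\Oh(k^2)$ steps, again at a rate of $\Oh(k)$ steps per update.
\end{itemize}
Every instance processes $3k$ updates, and at most four instances are alive at a time.
Epochs $0$ and~$1$ are served by one more instance, built at initialization, when we also store $P$ and $T$ and prepare five workspaces.
Thus, every update takes $\Oh(k)$ steps.
Randomness affects only the time taken by a step, and queries do not use Fact~\ref{fct:strings} at all.
\end{proof}

As a by-product, Proposition~\ref{prp:static} reproves the structure theorem of~\cite[Theorem 3.1]{CKW20} up to constant factors.
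Suppose that case~(b) holds with $\HD(P,\bP)\ge2d$.
Then every $i\in\Occ_d$ aligns at least $d$ elements of $D_P$ with elements of $D_T$, so $|\Occ_d|\le 12d\cdot26d/d$.
Hence, either $|\Occ_d|=\Oh(d)$, or $P$ is at distance less than $2d$ from a string with period at most $m/(60d)$.

\end{document}
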